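\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\semiG}{\mathbb{A}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
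\newcommand{\Ga}{\Gamma}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\jn}{\langle\nabla_x\rangle}

\begin{document}

\title[Dissipation of the one-species Vlasov-Maxwell-Boltzmann system]{A short proof of the dissipation estimate for the one-species Vlasov-Maxwell-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duan's dissipation estimate of regularity-loss type for the linearized Vlasov-Maxwell-Boltzmann system with a uniform ionic background in $\R^3$. The proof uses neither the higher-order moment equations nor a hierarchy of interactive functionals. One nonnegative quadratic form, obtained from the Cayley-Hamilton theorem as in the theory of linear observers, is added to the energy. The dissipation of the charge density and of both fields, with all its frequency weights, then follows from the triangle inequality. We deduce the linear $L^p$-$L^q$ decay estimates and, using the standard local theory, the global existence of small solutions of the nonlinear system.
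\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

A dilute gas of electrons moving through immobile ions of unit density is governed, after normalization of the physical constants, by
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\pa_t f+\xi\cdot\na_x f+(E+\xi\times B)\cdot\na_\xi f=Q(f,f),\\
&\pa_tE-\na_x\times B=-\int\xi f\,d\xi,\qquad \pa_tB+\na_x\times E=0,\\
&\na_x\cdot E=\int f\,d\xi-1,\qquad \na_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $x,\xi\in\R^3$, and $Q$ describes collisions of hard spheres:
\[
Q(f,g)=\iint_{\R^3\times S^2}|(\xi-\xi_*)\cdot\om|\,\{f(\xi')g(\xi_*')-f(\xi)g(\xi_*)\}\,d\om\, d\xi_*,
\]
where $\xi-\xi'=\xi_*'-\xi_*=[(\xi-\xi_*)\cdot\om]\om$. Put $\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, $f=\FM+\FM^{1/2}u$, and
\[
\Ga(u,v)=\FM^{-1/2}Q(\FM^{1/2}u,\FM^{1/2}v),\qquad \FL u=\Ga(\FM^{1/2},u)+\Ga(u,\FM^{1/2}).
\]
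We study the linear non-homogeneous system for $U=[u,E,B]$,
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_t u+\xi\cdot\na_x u-\xi\FM^{1/2}\cdot E=\FL u+h,\\
&\pa_tE-\na_x\times B=-\int\xi\FM^{1/2}u\,d\xi,\qquad \pa_tB+\na_x\times E=0,\\
&\na_x\cdot E=\int\FM^{1/2}u\,d\xi,\qquad \na_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Initial data $U_0=[u_0,E_0,B_0]$ are required to obey the two constraints in the last line. The nonlinear system \eqref{VMB} is \eqref{lin} with $h=g$, where
\begin{equation}\label{def.g}
g=\tfrac12\xi\cdot E\,u-(E+\xi\times B)\cdot\na_\xi u+\Ga(u,u).
\end{equation}

Let $\nu(\xi)\sim1+|\xi|$ be the collision frequency and $\FP$ the orthogonal projection of $L^2_\xi$ onto $\ker\FL$. We write
\[
\FP u=\{a+b\cdot\xi+c(|\xi|^2-3)\}\FM^{1/2},\qquad w=\{\FI-\FP\}u.
\]
The remaining notation is collected in Subsection \ref{sec.not}.

The results below are due to Duan \cite{Duan}, and our contribution is their proof. The main result is the dissipation estimate, which we state first in physical space and then, in a stronger form, at each frequency.

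\begin{theorem}\label{thm.energy}
Let $N\geq3$, $\nu^{-1/2}h\in L^2_\xi(H^N_x)$ and $\FP h=0$. Put
\[
\CD_N^{\lin}(U)=\|\nu^{1/2}w\|_{L^2_\xi(H^N_x)}^2+\|\na_x\FP u\|_{L^2_\xi(H^{N-1}_x)}^2+\|\na_xE\|_{H^{N-2}_x}^2+\|\na_x^2B\|_{H^{N-3}_x}^2.
\]
There is a continuous quadratic functional $\CE_N^{\lin}(U)\sim\|u\|_{L^2_\xi(H^N_x)}^2+\|[E,B]\|_{H^N_x}^2$ such that every solution of \eqref{lin} in $L^2_\xi(H^N_x)\times H^N_x\times H^N_x$ satisfies, for $t\geq0$,
\[
\frac{d}{dt}\CE_N^{\lin}(U)+\la\CD_N^{\lin}(U)\leq C\|\nu^{-1/2}h\|_{L^2_\xi(H^N_x)}^2.
\]
\end{theorem}

\begin{theorem}\label{thm.freq}
Let $\nu^{-1/2}\hat h\in L^2_\xi$ and $\FP h=0$. Put $\CD(\hat U)=|\nu^{1/2}\hat w|_2^2+\CD_{\mac}(\hat U)$, where
\[
\CD_{\mac}(\hat U)=|k\cdot\hat E|^2+\frac{|k|^2}{\jk^2}|[\hat a,\hat b,\hat c]|^2+\frac{|k|^2}{\jk^4}|\hat E|^2+\frac{|k|^4}{\jk^6}|\hat B|^2.
\]
There is a quadratic functional $\CE(\hat U)\sim|\hat U|^2$, depending continuously on $k$, such that every solution of \eqref{lin} with $|\hat U(t,k)|$ finite satisfies
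\begin{equation}\label{main}
\pa_t\CE(\hat U)+\la\CD(\hat U)\leq C|\nu^{-1/2}\hat h|_2^2
\end{equation}
for $t\geq0$ and $k\in\R^3$. All constants are independent of $k$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm.freq},
\begin{equation}\label{gronwall}
\pa_t\CE(\hat U)+\la\frac{|k|^4}{\jk^6}\CE(\hat U)\leq C|\nu^{-1/2}\hat h|_2^2.
\end{equation}
For each integer $m\geq0$ there is also a functional $\CE^{(m)}(U)\sim\|\na_x^mU\|^2$ with
\begin{multline*}
\frac{d}{dt}\CE^{(m)}(U)+\la\Big(\|\nu^{1/2}\na_x^mw\|^2+\|\na_x^ma\|^2+\|\na_x^{m+1}\jn^{-1}[a,b,c]\|^2\\
+\|\na_x^{m+1}\jn^{-2}E\|^2+\|\na_x^{m+2}\jn^{-3}B\|^2\Big)\leq C\|\nu^{-1/2}\na_x^mh\|^2.
\end{multline*}
\end{corollary}

The first application concerns time decay. Let $\semiG(t)$ be the solution operator of \eqref{lin} with $h=0$. When $\FP h=0$, Duhamel's formula reads $U=U^I+U^{II}$ with
\[
U^I(t)=\semiG(t)U_0,\qquad U^{II}(t)=\int_0^t\semiG(t-s)[h(s),0,0]\,ds.
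\]

\begin{theorem}\label{thm.decay}
Let $1\leq p,r\leq2\leq q\leq\infty$, $\si\geq0$, $\FP h=0$, and let $m\geq0$ be an integer. Set $\ell=\si$ if $\si$ is an integer and $r=q=2$, and $\ell=\lfloor\si+3(\frac1r-\frac1q)\rfloor+1$ otherwise. Then, for $t\geq0$,
\begin{equation}\label{decay1}
\|\na_x^mU^I(t)\|_{\CZ_q}\leq C(1+t)^{-\frac34(\frac1p-\frac1q)-\frac m4}\|U_0\|_{\CZ_p}+C(1+t)^{-\frac\si2}\|\na_x^{m+\ell}U_0\|_{\CZ_r}.
\end{equation}
With the value of $\ell$ corresponding to $r=q=2$,
\begin{multline}\label{decay2}
\|\na_x^mU^{II}(t)\|_{\CZ_2}^2\leq C\int_0^t(1+t-s)^{-\frac32(\frac1p-\frac12)-\frac m2}\|\nu^{-1/2}h(s)\|_{Z_p}^2\,ds\\
+C\int_0^t(1+t-s)^{-\si}\|\nu^{-1/2}\na_x^{m+\ell}h(s)\|^2\,ds.
\end{multline}
\end{theorem}

\begin{remark}\label{rem.misprint}
The arXiv version of \cite{Duan} prints the first exponent in \eqref{decay2} as $-\frac32(\frac1r-\frac12)-m$. This is a misprint. The argument given there yields \eqref{decay2}, and Remark \ref{rem.example} shows that the printed inequality is false.
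\end{remark}

The second application concerns the nonlinear problem. Write
\[
\|U\|_N^2=\|u\|_{H^N_{x,\xi}}^2+\|[E,B]\|_{H^N_x}^2.
\]

\begin{theorem}\label{thm.non}
Let $N\geq4$ and put
\[
\CD_N(U)=\|\nu^{1/2}w\|_{H^N_{x,\xi}}^2+\|\nu^{1/2}\na_xu\|_{L^2_\xi(H^{N-1}_x)}^2+\|\na_xE\|_{H^{N-2}_x}^2+\|\na_x^2B\|_{H^{N-3}_x}^2.
\]
There is a continuous functional $\CE_N(U)$, equivalent to $\|U\|_N^2$ near $U=0$, with the following property. If $\FM+\FM^{1/2}u_0\geq0$ and $\|U_0\|_N$ is small enough, then \eqref{lin} with $h=g$ has a unique global solution
\[
U\in C([0,\infty);H^N_{x,\xi}\times H^N_x\times H^N_x)
\]
such that $\FM+\FM^{1/2}u\geq0$ and
\begin{equation}\label{global}
\CE_N(U(t))+\la\int_0^t\CD_N(U(s))\,ds\leq\CE_N(U_0),\qquad t\geq0.
\end{equation}
\end{theorem}

\subsection{Related work and key points in the proof}

For two species, global solutions near a Maxwellian were constructed by Guo \cite{Guo} on the torus and by Strain \cite{Strain} in $\R^3$, and their decay was found by Duan and Strain \cite{DS}. With one species the current is a collision invariant, so collisions damp the fields only indirectly.

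The proof in \cite{Duan} traces this damping through the thirteen-moment system (cf.\ Kawashima \cite{Ka}). It estimates five interactive functionals, one for each of $c,b,a,E,B$, and closes the resulting coupled inequalities by an ordered choice of seven small parameters. Li, Yang and Zhong \cite{LYZ} obtained finer information by a full spectral analysis. Weighted energy methods for other collision kernels and for the diffusive limit are developed in \cite{WZGX,LXZ}.

For finite hyperbolic systems there are general theories of regularity loss. Ueda, Duan and Kawashima \cite{UDK} use compensating matrices. Crin-Barat, Liverani, Shou and Zuazua \cite{CLSZ}, extending Beauchard and Zuazua \cite{BZ}, use a frequency-dependent Kalman condition, and their Lyapunov functional is again a chain of cross terms with separately chosen small coefficients.

Our proof has two steps. At a fixed frequency, the vector $X=[\hat a,\hat b,\hat c,\hat E,\hat B]$ and the weighted microscopic part $y=\nu^{-1}\hat w$ satisfy, in a rescaled time,
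\[
\dot X=AX+\text{error},\qquad \dot y=SX+\text{error}.
\]
Here $A$ is the linearized Euler-Maxwell matrix, and both $y$ and the errors are controlled by the collisional dissipation and the source.
\begin{itemize}
\item For \emph{any} such system, one nonnegative quadratic form dissipates all the quantities $SA^jX$ at once. The constants depend only on the dimension and on upper bounds for $A$ and $S$ (Lemma \ref{lem.observer}). No rank condition enters, so uniformity as $|k|\to0$ and $|k|\to\infty$ is automatic.
\item In our case $SX$ controls $\hat b$ and $\hat c$. The $b$-component of $AX$ contains $\hat E$, and that of $A^2X$ contains $k\times\hat B$. This gives $\CD_{\mac}$ by algebra alone (Lemma \ref{lem.algebra}).
\end{itemize}
Thus the equations for the stress and the heat flux are never written, no cross term or weight has to be designed for an individual unknown, and the linear theory has one small parameter.

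The ingredients have precedents. Lemma \ref{lem.algebra} is an inequality of the Kalman type used in \cite{BZ,CLSZ}. Its first step is the usual coupling property of the transport term \cite{Ka,DMS}. Lemma \ref{lem.observer} is a version of the classical observer construction by canonical form and output injection \cite{Lu}; see \cite{SW} for its Lyapunov formulation. Adding the Lyapunov function of an observer to a weakly dissipated energy is the strictification method of Praly \cite{Pr}, applied to the Korteweg-de Vries equation in \cite{BMA}. The Cayley-Hamilton theorem is also used for frequency-uniform observability of parabolic systems in \cite{CL}. What we add is the use of the whole microscopic part as the measured output, through a lemma whose constants are unaffected by degeneracy. The deductions of Theorems \ref{thm.decay} and \ref{thm.non} follow the usual lines \cite{Guo,Duan}, and the cubic correction in Section \ref{sec.non} is taken from \cite{DY,Duan}.

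From kinetic theory, the linear results use only the classical properties of $\FL$ recalled in Section \ref{sec.moment}. Theorem \ref{thm.non} uses in addition the standard local existence theorem, which we quote, as \cite{Duan} does.

\subsection{Notations}\label{sec.not}

The letters $C$ and $\la$ denote positive constants that may change from line to line and never depend on $t$, $k$ or the solution. Two quantities are related by $\sim$ if their ratio lies between two such constants. The norm and inner product of $L^2_\xi$ are $|\cdot|_2$ and $(\cdot\mid\cdot)$. Those of $L^2_x$ and $L^2_{x,\xi}$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We put $\pa^\al_\be=\pa_x^\al\pa_\xi^\be$, $Z_p=L^2_\xi(L^p_x)$ and $\|U\|_{\CZ_p}=\|u\|_{Z_p}+\|[E,B]\|_{L^p_x}$.

A hat denotes the unitary Fourier transform in $x$, under which $\na_x$ becomes $ik$. We write
\[
\jk=(1+|k|^2)^{1/2},\qquad|\hat U|^2=|\hat u|_2^2+|\hat E|^2+|\hat B|^2.
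\]
Sources are locally square integrable in time in the norms indicated. For solutions that are not $C^1$ in time, differential inequalities are understood almost everywhere, or in integrated form.

Section \ref{sec.moment} contains the algebraic step. Section \ref{sec.lin} constructs the functional and proves the linear results, and Section \ref{sec.non} treats the nonlinear system.

\section{Moment equations}\label{sec.moment}

We recall the following facts from \cite{CIP}. One has $\FL=-\nu+K$, where $K$ is bounded and self-adjoint on $L^2_\xi$. The function $\nu$ is a constant multiple of $|\cdot|*\FM$, so it is smooth, comparable to $1+|\xi|$, and has bounded derivatives of every positive order. The kernel of $\FL$ is spanned by $\FM^{1/2}$, $\xi_j\FM^{1/2}$ and $|\xi|^2\FM^{1/2}$, and for some $\la_0>0$,
\begin{equation}\label{coercive}
-(\FL v\mid v)\geq\la_0|\nu^{1/2}\{\FI-\FP\}v|_2^2.
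\end{equation}

Let $U$ solve \eqref{lin}. \emph{We do not assume $\FP h=0$ until we say so.} The two projections of the kinetic equation are
\begin{align}
\pa_t\FP u+\FP(\xi\cdot\na_x\FP u)-\xi\FM^{1/2}\cdot E&=\FP(h-\xi\cdot\na_xw),\label{macro}\\
\pa_tw+\{\FI-\FP\}(\xi\cdot\na_x\FP u)&=\FL w+\{\FI-\FP\}(h-\xi\cdot\na_xw).\label{micro}
\end{align}
The coefficients of the left side of \eqref{macro} are the linearized Euler expressions
\[
\pa_ta+\na_x\cdot b,\qquad\pa_tb+\na_x(a+2c)-E,\qquad\pa_tc+\tfrac13\na_x\cdot b.
\]

Fix $k$ and put $X=[\hat a,\hat b,\hat c,\hat E,\hat B]\in\BC^{11}$ and $y=\nu^{-1}\hat w\in L^2_\xi$. Define linear maps $A:\BC^{11}\to\BC^{11}$ and $S:\BC^{11}\to L^2_\xi$ by
\begin{align*}
AX&=\jk^{-1}\big[-ik\cdot\hat b,\ \ \hat E-ik(\hat a+2\hat c),\ \ -\tfrac13ik\cdot\hat b,\ \ ik\times\hat B-\hat b,\ \ -ik\times\hat E\big],\\
SX&=-\jk^{-1}\nu^{-1}\{\FI-\FP\}\big(i(k\cdot\xi)(\hat b\cdot\xi+\hat c|\xi|^2)\FM^{1/2}\big).
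\end{align*}
They are continuous in $k$ and uniformly bounded. Note that $\FI-\FP$ annihilates $(k\cdot\xi)\FM^{1/2}$, and that $\nu^{-1}\FL$, $\nu^{-1}\xi_j$ and $\FP\nu$ are bounded on $L^2_\xi$. Hence \eqref{macro}, \eqref{micro} and Maxwell's equations give
\begin{equation}\label{errors}
|y|_2+\big|\jk^{-1}\pa_tX-AX\big|+\big|\jk^{-1}\pa_ty-SX\big|_2\leq C|\hat w|_2+C\jk^{-1}|\nu^{-1}\hat h|_2.
\end{equation}

\begin{lemma}\label{lem.algebra}
If $ik\cdot\hat E=\hat a$ and $k\cdot\hat B=0$, then
\[
\CD_{\mac}(\hat U)\leq C\big(|SX|_2^2+|SAX|_2^2+|SA^2X|_2^2\big).
\]
\end{lemma}

\begin{proof}
Suppose that $|\om|=1$ and that $(\om\cdot\xi)(\hat b\cdot\xi+\hat c|\xi|^2)$ is a linear combination of $1,\xi_j,|\xi|^2$. Its cubic part must vanish, so $\hat c=0$. Then $(\om\cdot\xi)(\hat b\cdot\xi)$ is a multiple of $|\xi|^2$ that vanishes on $\om^\perp$, so $\hat b=0$. By homogeneity and compactness of the set $|\om|=|[\hat b,\hat c]|=1$, it follows that
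\begin{equation}\label{Sbc}
\frac{|k|}{\jk}|[\hat b,\hat c]|\leq C|SX|_2\qquad\text{for all }X\in\BC^{11},\ k\in\R^3.
\end{equation}

The $b$-components of $AX$ and $A^2X$ are $\jk^{-1}G_1$ and $\jk^{-2}G_2$, where
\[
G_1=\hat E-ik(\hat a+2\hat c),\qquad G_2=ik\times\hat B-\hat b-\tfrac53k(k\cdot\hat b).
\]
Applying \eqref{Sbc} to $X$, $AX$ and $A^2X$, we get
\[
\Sigma:=\frac{|k|}{\jk}|[\hat b,\hat c]|+\frac{|k|}{\jk^2}|G_1|+\frac{|k|}{\jk^3}|G_2|\leq C\sum_{j=0}^2|SA^jX|_2.
\]
The constraints give $ik\cdot G_1=\jk^2\hat a+2|k|^2\hat c$ and $|k\times\hat B|=|k||\hat B|$. Therefore
\begin{align*}
|k\cdot\hat E|=|\hat a|&\leq\frac{|k|}{\jk^2}|G_1|+2\frac{|k|^2}{\jk^2}|\hat c|\leq2\Sigma,\\
\frac{|k|}{\jk^2}|\hat E|&\leq\frac{|k|}{\jk^2}|G_1|+\frac{|k|^2}{\jk^2}(|\hat a|+2|\hat c|)\leq4\Sigma,\\
\frac{|k|^2}{\jk^3}|\hat B|&\leq\frac{|k|}{\jk^3}|G_2|+\frac53\frac{|k|}{\jk}|\hat b|\leq2\Sigma.\qedhere
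\end{align*}
\end{proof}

\section{Linear non-homogeneous system}\label{sec.lin}

\subsection{The time-frequency functional and its dissipation rate}

The functional comes from a general fact about ordinary differential equations.

\begin{lemma}\label{lem.observer}
Let $H$ be a complex Hilbert space, and let $A:\BC^n\to\BC^n$ and $S:\BC^n\to H$ be linear maps of norm at most $C_0$. There is a quadratic form $V$ on $\BC^n\times H$, depending continuously on $A$ and $S$, such that
\[
0\leq V(X,y)\leq C(|X|^2+|y|^2)
\]
and, along every absolutely continuous curve $(X(\tau),y(\tau))$,
\begin{equation}\label{observer}
\frac{d}{d\tau}V(X,y)+\la\sum_{j=0}^{n-1}|SA^jX|^2\leq CR^2,\qquad R:=|y|+|\dot X-AX|+|\dot y-SX|.
\end{equation}
The constants depend only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
Write $\det(sI-A)=\sum_{l=0}^n\ga_ls^{n-l}$ and put $\ga_{n+1}=0$. Then $\ga_0=1$ and $|\ga_l|\leq\binom nlC_0^l$. Define
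\begin{equation}\label{def.z}
z_j=\ga_jy+\sum_{l=0}^{j-1}\ga_lSA^{j-1-l}X,\qquad0\leq j\leq n+1.
\end{equation}
Thus $z_0=y$, and $z_{n+1}=0$ by the Cayley-Hamilton theorem. The vector $z=(z_0,\dots,z_n)\in H^{n+1}$ is obtained from $(y,SX,\dots,SA^{n-1}X)$ by a triangular matrix with unit diagonal and bounded entries. Hence
\begin{equation}\label{z.equiv}
|z|^2\sim|y|^2+\sum_{j=0}^{n-1}|SA^jX|^2.
\end{equation}

Differentiating \eqref{def.z} and using $|y|\leq R$, we find
\[
\dot z_j=\sum_{l=0}^{j}\ga_lSA^{j-l}X+O(R)=z_{j+1}+O(R),\qquad0\leq j\leq n.
\]
Since $|z_0|\leq R$, any fixed multiple of $z_0$ can be added to the right side. So we may write
\[
\dot z=Jz+O(R),\qquad\text{where}\quad(Jz)_j=z_{j+1}-\binom{n+1}{j+1}z_0\quad(z_{n+1}=0).
\]
The scalar matrix $J$ depends only on $n$. It is a companion matrix with characteristic polynomial $(s+1)^{n+1}$, so $e^{sJ}$ decays exponentially. Set
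\[
V(X,y)=\int_0^\infty|e^{sJ}z|^2\,ds.
\]
Then $0\leq V\leq C|z|^2$, and
\[
\frac{dV}{d\tau}=\int_0^\infty\frac{d}{ds}|e^{sJ}z|^2\,ds+O(|z|R)=-|z|^2+O(|z|R)\leq-\frac12|z|^2+CR^2.
\]
Together with \eqref{z.equiv}, this proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.freq}:}
Apply Lemma \ref{lem.observer} with $n=11$, $H=L^2_\xi$, $\tau=\jk t$, and with $A,S,X,y$ as in Section \ref{sec.moment}. By \eqref{errors} and Lemma \ref{lem.algebra},
\begin{equation}\label{macro.diss}
\pa_t\big(\jk^{-1}V\big)+\la\CD_{\mac}(\hat U)\leq C|\hat w|_2^2+C\jk^{-2}|\nu^{-1}\hat h|_2^2.
\end{equation}
The transport and field terms of \eqref{lin} are skew-symmetric, so \eqref{coercive} gives
\begin{equation}\label{energy}
\pa_t|\hat U|^2+2\la_0|\nu^{1/2}\hat w|_2^2\leq2\operatorname{Re}(\hat h\mid\hat u).
\end{equation}
(No extra velocity weight need be assumed here. Since $\FL=-\nu+K$, integrating first over bounded sets of $\xi$ shows that $|\nu^{1/2}\hat u|_2^2$ is locally integrable in time.) Define
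\begin{equation}\label{def.E}
\CE(\hat U)=|\hat U|^2+\kappa\jk^{-1}V(X,y).
\end{equation}
Then $|\hat U|^2\leq\CE(\hat U)\leq C|\hat U|^2$. Fix $\kappa>0$ so small that $\kappa$ times the first term on the right of \eqref{macro.diss} is at most $\la_0|\nu^{1/2}\hat w|_2^2$. Adding the two inequalities gives
\begin{equation}\label{master}
\pa_t\CE(\hat U)+\la\CD(\hat U)\leq2\operatorname{Re}(\hat h\mid\hat u)+C\jk^{-2}|\nu^{-1}\hat h|_2^2.
\end{equation}
If now $\FP h=0$, then $|(\hat h\mid\hat u)|=|(\hat h\mid\hat w)|\leq|\nu^{-1/2}\hat h|_2\,\CD(\hat U)^{1/2}$, and Young's inequality yields \eqref{main}. \qed

\subsection{The energy functional and its dissipation rate}

The estimates in physical space follow by integration in $k$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm.energy} and Corollary \ref{cor}:}
Let $\mu_N(k)=\sum_{|\al|\leq N}k^{2\al}\sim\jk^{2N}$ and set
\[
\CE_N^{\lin}(U)=\int\mu_N(k)\,\CE(\hat U)\,dk,\qquad\CE^{(m)}(U)=\int|k|^{2m}\CE(\hat U)\,dk.
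\]
Plancherel's theorem gives the stated equivalences, and also $\CD_N^{\lin}(U)\leq C\int\mu_N\CD(\hat U)\,dk$. Integrating \eqref{main} against $\mu_N$ proves Theorem \ref{thm.energy}. Integrating it against $|k|^{2m}$, and using $|k\cdot\hat E|=|\hat a|$, proves the second part of Corollary \ref{cor}. Finally, \eqref{gronwall} holds because $\CD(\hat U)\geq\la|k|^4\jk^{-6}|\hat U|^2$. \qed

\medskip
For use in Section \ref{sec.non} we also integrate \eqref{master} against $\mu_N$. Without the condition $\FP h=0$, this gives
\begin{equation}\label{masterN}
\frac{d}{dt}\CE_N^{\lin}(U)+\la\CD_N^{\lin}(U)\leq2\sum_{|\al|\leq N}(\pa^\al h,\pa^\al u)+C\|\nu^{-1}h\|_{L^2_\xi(H^{N-1}_x)}^2.
\end{equation}

\subsection{Time-decay estimates}

We use the usual splitting into low and high frequencies. Primes denote conjugate exponents.

\medskip
\noindent{\bf Proof of Theorem \ref{thm.decay}:}
Put $\phi(k)=\la|k|^4\jk^{-6}$ with $\la$ small. By \eqref{gronwall} and Gronwall's inequality,
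\begin{equation}\label{pointwise}
|\hat U^I(t)|\leq Ce^{-\phi t}|\hat U_0|,\qquad|\hat U^{II}(t)|^2\leq C\int_0^te^{-2\phi(t-s)}|\nu^{-1/2}\hat h(s)|_2^2\,ds,
\end{equation}
where $\phi=\phi(k)$. For any triple $Y=[u,E,B]$ and $p\leq2\leq q$, the Hausdorff-Young and Minkowski inequalities give
\begin{equation}\label{HY}
\|Y\|_{\CZ_q}\leq C\big\||\hat Y|\big\|_{L^{q'}_k},\qquad\big\||\hat Y|\big\|_{L^{p'}_k}\leq C\|Y\|_{\CZ_p}.
\end{equation}
Let $1/s_1=1/p-1/q$ and $1/s_2=1/r-1/q$. On $|k|\leq1$ we have $\phi\sim|k|^4$, so scaling gives
\[
\big\||k|^me^{-\phi t}\big\|_{L^{s_1}(|k|\leq1)}\leq C(1+t)^{-\frac{3}{4s_1}-\frac m4}.
\]
On $|k|\geq1$ we have $\phi\sim|k|^{-2}$, so $e^{-\phi t}\leq C(1+t)^{-\si/2}|k|^\si$. The definition of $\ell$ ensures that $|k|^{\si-\ell}\in L^{s_2}(|k|\geq1)$. H\"older's inequality on the two regions and \eqref{HY} now give
\[
\big\||k|^me^{-\phi t}|\hat Y|\big\|_{L^{q'}_k}\leq C(1+t)^{-\frac{3}{4s_1}-\frac m4}\|Y\|_{\CZ_p}+C(1+t)^{-\frac\si2}\|\na_x^{m+\ell}Y\|_{\CZ_r}.
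\]
By \eqref{pointwise} and \eqref{HY}, the choice $Y=U_0$ proves \eqref{decay1}. For \eqref{decay2}, take $q=r=2$ and $Y=[\nu^{-1/2}h(s),0,0]$, replace $t$ by $t-s$, square, and integrate in $s$. \qed

\begin{remark}\label{rem.example}
Let $B(x)$ be a divergence-free Schwartz field with $\|B\|=1$ and with $\hat B$ supported in $\eps\leq|k|\leq2\eps$, where $\eps$ is small. Put
\[
E=0,\qquad u=(\na_x\times B)\cdot\xi\,\FM^{1/2},\qquad h=\xi\cdot\na_xu.
\]
Then $\FP h=0$, $|\hat h|_2\leq C|k|^2|\hat B|$, and $U$ is a stationary solution of \eqref{lin}. Hence the power $|k|^4$ in $\CD_{\mac}$ cannot be lowered near $k=0$.

Moreover $U^{II}(t)=U-\semiG(t)U$, so \eqref{pointwise} gives $\|\na_xU^{II}(t)\|^2\geq\la\eps^2$ at $t=\eps^{-5}$. With $p=r=\si=2$ and $m=1$, the exponent quoted in Remark \ref{rem.misprint} would bound this quantity by $C\eps^4\log(1/\eps)$, which is impossible.
\end{remark}

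\section{Nonlinear system}\label{sec.non}

Let $N\geq4$, let $U$ solve \eqref{lin} with $h=g$, and write $F=E+\xi\times B$ and $\CD_N=\CD_N(U)$. Inequality \eqref{masterN} already contains the macroscopic and electromagnetic dissipation. It remains to bound $g$ and to add the velocity derivatives. As usual, we compute with smooth solutions; the energy inequalities extend by regularization to the local solutions used below.

We first recall the collision estimates (cf.\ \cite{Guo}). If $\chi$ is a polynomial times $\FM^{1/2}$, set
\[
\Ga_\chi(u,v)=\iint|(\xi-\xi_*)\cdot\om|\,\chi(\xi_*)\{u(\xi')v(\xi_*')-u(\xi)v(\xi_*)\}\,d\om\,d\xi_*,
\]
so that $\Ga=\Ga_{\FM^{1/2}}$. By the Cauchy-Schwarz inequality,
\[
\nu^{-1}|\Ga_\chi(u,v)|^2\leq C\iint|\xi-\xi_*|\big(|u(\xi')v(\xi_*')|^2+|u(\xi)v(\xi_*)|^2\big)\,d\om\,d\xi_*.
\]
The map $(\xi,\xi_*)\mapsto(\xi',\xi_*')$ preserves both the measure and $|\xi-\xi_*|$. Integration in $\xi$ therefore gives
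\begin{equation}\label{Gamma}
|\nu^{-1/2}\Ga_\chi(u,v)|_2\leq C\big(|u|_2|\nu^{1/2}v|_2+|\nu^{1/2}u|_2|v|_2\big).
\end{equation}
Taking $\xi_*-\xi$ as the integration variable shows that $\pa_\be$ acts on $\Ga_\chi(u,v)$ by the Leibniz rule in the three entries $\chi,u,v$. In particular,
\begin{equation}\label{commutator}
|\nu^{-1/2}(\pa_\be\FL-\FL\pa_\be)v|_2\leq C\sum_{|\be'|<|\be|}|\nu^{1/2}\pa_{\be'}v|_2.
\end{equation}

\begin{lemma}\label{lem.source}
Let $|\al|+|\be|\leq N$, and let $v=u$ or $v=w$. Then
\[
\|\nu^{-1/2}(\pa^\al_\be g+F\cdot\na_\xi\pa^\al_\be v)\|\leq C\|U\|_N\CD_N^{1/2}.
\]
If $|\al|+|\be|\leq N-1$, the same bound holds with $v=0$.
\end{lemma}

\begin{proof}
Let $\varphi_j(x)$ be the sum of $|\pa^{\al'}[E,B]|$ and $|\pa^{\al'}_{\be'}u|_2$ over all derivatives of order at most $j$. Let $\psi_j(x)$ be the corresponding sum of $|\nu^{1/2}\pa^{\al'}_{\be'}u|_2$. In every case considered, no derivative of $w$ of order $N+1$ is left in the expression, and velocity derivatives of $\FP u$ act only on a fixed polynomial times a Gaussian. So the Leibniz rule, \eqref{Gamma} and $1+|\xi|\leq C\nu$ bound its weighted $L^2_\xi$ norm by
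\[
C\sum_{j=1}^N\varphi_{N+1-j}\psi_j\leq C(\varphi_N\psi_{N-2}+\varphi_2\psi_N).
\]
Since $N\geq4$, we have $\|\varphi_N\|+\|\varphi_2\|_{L^\infty}\leq C\|U\|_N$.

Up to order $N$, the quantity $\CD_N^{1/2}$ controls the $\nu^{1/2}$-weighted $L^2$ norms of all derivatives of $w$, and of all derivatives of $\FP u$ that contain an $x$-derivative. The Sobolev inequality $\|\cdot\|_{L^\infty_x}\leq C\|\na_x\cdot\|_{H^1_x}$ thus gives
\begin{equation}\label{sup}
\|\psi_{N-2}\|_{L^\infty}\leq C\CD_N^{1/2}.
\end{equation}
For the same reason $\psi_N\leq\tilde\psi+C\psi_0$ with $\|\tilde\psi\|\leq C\CD_N^{1/2}$, where $C\psi_0$ accounts for the terms $\pa_{\be'}\FP u$. These bounds prove the lemma.
\end{proof}

\begin{lemma}\label{lem.apriori}
There is a continuous functional $\CE_N$ such that, as long as $\|U\|_N$ is small enough, $\CE_N(U)\sim\|U\|_N^2$ and
\begin{equation}\label{apriori}
\frac{d}{dt}\CE_N(U)+\la\CD_N\leq0.
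\end{equation}
\end{lemma}

\begin{proof}
Assume $\|U\|_N\leq1$ and consider \eqref{masterN} with $h=g$. Since $\na_\xi\cdot F=0$, the operator $F\cdot\na_\xi$ is skew-symmetric. Lemma \ref{lem.source} with $v=u$ therefore bounds the terms with $\al\neq0$ by $C\|U\|_N\CD_N$. With $v=0$, it gives the same bound for $(g,w)$ and for the last term of \eqref{masterN}.

Only $(g,\FP u)$ remains. We have $g=-\FM^{-1/2}F\cdot\na_\xi(\FM^{1/2}u)+\Ga(u,u)$, and $\FP\Ga(u,u)=0$ by the conservation laws. Integration by parts gives
\[
(g,\FP u)=\iint F\cdot(b+2c\xi)\,\FM^{1/2}u\,d\xi\,dx=\int\theta\,E\cdot b\,dx,\qquad\theta:=a+2c.
\]
As in \cite{DY,Duan}, this is a time derivative up to an admissible error. Indeed, \eqref{macro} and Lemma \ref{lem.source} give $\|\pa_t\theta\|+\|\pa_tb-E\|\leq C\CD_N^{1/2}$. By \eqref{sup},
\[
\Big|\frac{d}{dt}\int\theta|b|^2dx-2\int\theta\,E\cdot b\,dx\Big|\leq C\|[\theta,b]\|\,\|b\|_{L^\infty}\CD_N^{1/2}\leq C\|U\|_N\CD_N.
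\]

Set $W_0=\CE_N^{\lin}(U)-\int\theta|b|^2dx$ and $D_0=\CD_N^{\lin}(U)$. For $1\leq j\leq N$, set
\[
W_j=\sum_{|\be|=j,\ |\al|\leq N-j}\|\pa^\al_\be w\|^2,\qquad D_j=\sum_{|\be|=j,\ |\al|\leq N-j}\|\nu^{1/2}\pa^\al_\be w\|^2.
\]
We have just proved the case $j=0$ of
\begin{equation}\label{levels}
\frac{d}{dt}W_j+\la D_j\leq C\sum_{0\leq l<j}D_l+C\|U\|_N\CD_N.
\end{equation}
For $j\geq1$, rewrite \eqref{micro} as
\[
\pa_tw+\xi\cdot\na_xw-\FL w=g+G,\qquad G=\FP(\xi\cdot\na_xu-g)-\xi\cdot\na_x\FP u.
\]
Apply $\pa^\al_\be$ with $|\be|=j$ and $|\al|\leq N-j$, and pair with $\pa^\al_\be w$. There are four contributions.
\begin{itemize}
\item Integration by parts gives $\|\nu^{1/2}\FP\pa^\al_\be w\|\leq C\|\pa^\al w\|$. By \eqref{coercive}, it follows that $-(\FL\pa^\al_\be w,\pa^\al_\be w)\geq\la\|\nu^{1/2}\pa^\al_\be w\|^2-CD_0$.
\item The commutators of $\pa_\be$ with $\xi\cdot\na_x$ and with $\FL$ involve fewer than $j$ velocity derivatives of $w$, and at most $N$ derivatives in all. By \eqref{commutator}, their $\nu^{-1/2}$-weighted norms are at most $C(\sum_{l<j}D_l)^{1/2}$.
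\item Since $|\al|\leq N-1$, Lemma \ref{lem.source} with $v=0$ gives $\|\pa^\al_\be G\|\leq CD_0^{1/2}+C\|U\|_N\CD_N^{1/2}$.
\item Lemma \ref{lem.source} with $v=w$ and the skew-symmetry of $F\cdot\na_\xi$ give $|(\pa^\al_\be g,\pa^\al_\be w)|\leq C\|U\|_N\CD_N$.
\end{itemize}
Young's inequality now yields \eqref{levels}.

Define $\CE_N(U)=\sum_{j=0}^N\de^jW_j$ with $0<\de\leq1/2$. We have
\[
\sum_j\de^j\sum_{l<j}D_l\leq2\de\sum_l\de^lD_l,\qquad\sum_jD_j\sim\CD_N.
\]
For a fixed small $\de$, \eqref{levels} therefore gives $\frac{d}{dt}\CE_N+\la\CD_N\leq C\|U\|_N\CD_N$, and \eqref{apriori} follows when $\|U\|_N$ is small. The quadratic part of $\CE_N$ is equivalent to $\|U\|_N^2$, and the cubic part is $O(\|U\|_N^3)$.
\end{proof}

We use local existence in the following form. It is the standard short-time iteration of Guo \cite{Guo}, adapted to $\R^3$ by Strain \cite[Section 3]{Strain}. Those papers write it for two species. We quote the one-species form used in \cite[Section 4]{Duan} and do not reprove it; it involves no macroscopic or electromagnetic dissipation.

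\begin{quote}\itshape
Let $N\geq4$. For each small $\eta>0$ there are $\eps_\eta,T_\eta>0$ with the following property. If $U_0$ satisfies the constraints, $\|U_0\|_N\leq\eps_\eta$ and $\FM+\FM^{1/2}u_0\geq0$, then \eqref{lin} with $h=g$ has a unique solution on $[0,T_\eta]$ that is continuous in the norm $\|\cdot\|_N$ and has $\nu^{1/2}u\in L^2(0,T_\eta;H^N_{x,\xi})$. It satisfies $\|U(t)\|_N\leq\eta$ and $\FM+\FM^{1/2}u\geq0$.
\end{quote}

\noindent{\bf Proof of Theorem \ref{thm.non}:}
Fix $\eta$ so small that Lemma \ref{lem.apriori} applies when $\|U\|_N\leq\eta$. On any interval $[0,T]$ where this bound holds, \eqref{apriori} gives \eqref{global}. Hence $\|U(T)\|_N\leq C_1\|U_0\|_N$, with $C_1\geq1$ independent of $T$. If $C_1\|U_0\|_N\leq\eps_\eta$, the local theorem can be applied successively at the times $0,T_\eta,2T_\eta,\dots$. This produces the unique global solution, with $f\geq0$ and \eqref{global}. \qed

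\medskip
We end with a comment on sharpness. Remark \ref{rem.example} shows that the rate in \eqref{gronwall} is exact at low frequencies. At high frequencies we have recovered the rate $|k|^{-2}$ of \cite{Duan}, whereas the spectral analysis in \cite{LYZ} finds eigenvalues with real part of order $-|k|^{-1}$. That refinement, and the nonlinear decay rates proved in \cite{LYZ} under stronger assumptions on the data, are not addressed here.

\end{document}
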